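\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usetikzlibrary{decorations.pathreplacing}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-nn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mff}{\mathfrak{F}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}
\title[Cross sections with prescribed gaps]{Cross sections with prescribed gaps\\ via rounding in the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Slutsky's criterion for a free Borel flow to have a cross section whose
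  gaps lie in a given set.  One construction covers both the sparse and the bounded case, and
  proves the Borel version of Rudolph's two-valued theorem along the way.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This paper gives a new proof of the main theorem of K.~Slutsky \cite{Slu16}, which determines, for a
set \( S \) of positive reals, the free Borel flows that can be represented under a function with
values in \( S \).

The subject goes back to W.~Ambrose \cite{Amb41}, who constructed cross sections of ergodic flows
and related constant gaps to eigenfunctions.  D.~Rudolph \cite{Rud76} showed that, off a null set,
any two rationally independent numbers \( \alpha, \beta > 0 \) can serve as the only gaps, and
U.~Krengel \cite{Kre76} prescribed their frequencies.  In the Borel category cross sections are due
to V.~M.~Wagh \cite{Wag88}.  Whether Rudolph's theorem holds there as well was a question of
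M.~G.~Nadkarni, answered affirmatively by Slutsky in \cite{Slu15}.  General sets of gaps were then
treated in \cite{Slu16}.

Let \( \mff \) be a free Borel flow, that is, a free Borel action \( (x,r) \mapsto x + r \) of
\( \R \) on a standard Borel space \( X \).  Each orbit inherits the order and the metric of
\( \R \).  By a \textbf{cross section} we mean a Borel set \( \cC \subseteq X \) that is unbounded
in both directions in every orbit, and whose points within an orbit are at least \( c \) apart for
some constant \( c > 0 \).  The point of \( \cC \) that follows \( x \in \cC \) is written
\( \phi_{\cC}(x) = x + \gap_{\cC}(x) \).  The cross section is \textbf{\( S \)-regular} if
\( \gap_{\cC} \) takes values in \( S \).  The flow is \textbf{sparse} if it has a cross section
whose gaps are unbounded along each half of each orbit.  We write \( \langle S \rangle \) for the
group generated by \( S \).

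\begin{theorem-nn}[Slutsky; see Theorem \ref{thm:main}]
  Consider a free Borel flow \( \mff \) on \( X \) and a non-empty set \( S \subseteq \R^{>0} \)
  with \( \inf S > 0 \).
  \begin{enumerate}[(I)]
  \item If \( \langle S \rangle = \lambda\Z \) with \( \lambda > 0 \), then \( \mff \) has an
    \( S \)-regular cross section exactly when it has a \( \{\lambda\} \)-regular one.
  \item If \( \langle S \rangle \) is dense and \( \langle S \cap [0,n] \rangle = \lambda_{n}\Z \),
    \( \lambda_{n} \ge 0 \), for every \( n \in \N \), then \( \mff \) has an \( S \)-regular cross
    section exactly when \( X \) is a disjoint union of invariant Borel sets
    \( X_{0}, X_{1}, \ldots \) and \( X_{\infty} \), possibly empty, such that \( \mff|_{X_{i}} \)
    has a \( \{\lambda_{i}\} \)-regular cross section for each \( i \in \N \) and
    \( \mff|_{X_{\infty}} \) is sparse.
  \item If \( \langle S \cap [0,n] \rangle \) is dense for some \( n \in \N \), then \( \mff \) has
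    an \( S \)-regular cross section.
  \end{enumerate}
\end{theorem-nn}

The only earlier proof known to us combines three constructions.  The first handles sparse flows
\cite[Section~2]{Slu16}.  The second handles \( S = \{\alpha,\beta\} \); it is Theorem~9.1 of
\cite{Slu15}, which also controls frequencies and takes up Sections~5--9 of that paper.  The third
produces long regular blocks when \( S \) has an accumulation point \cite[Section~3]{Slu16}.  The
last two pass from small blocks to large ones, and must keep track of the set of lengths into which
each block can still be deformed.

We replace all three by one argument.  Fix a suitable sum \( \sigma \) of elements of \( S \).  A
number that is congruent to some \( s \in S \) modulo \( \sigma \) and exceeds \( s - \sigma \) is
again such a sum.  Provided the gaps are long enough, it therefore suffices to correct them in the
circle \( \R/\sigma\Z \), where any given accuracy is achieved by finitely many values.  We do this
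from large blocks to small ones: each block carries a single value, and the values of its sub-blocks
are obtained by rounding partial sums.  There is no largest block to start from.  However, at least
half of the sub-blocks receive values that do not depend on the value of the block, and this is
enough to start the recursion.

Several ingredients are borrowed.  Adding up ever smaller shifts along a hierarchy of blocks is
Rudolph's method, adapted to Borel flows by Nadkarni and Wagh and by Slutsky (see the introduction
of \cite{Slu15}).  Working modulo a period is suggested by Ambrose's eigenfunction criterion.
Choosing, orbit by orbit, an alternative that occurs at infinitely many scales is a device of
C.~M.~Boykin and S.~Jackson \cite{BJ07} (see also \cite[Appendix~A]{SSW26}), and starting a
recursion at a step that forgets its input is familiar from coupling from the past \cite{PW96}.  The
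elementary parts of the theorem, namely item (I) and the decomposition in item (II), are proved as
in \cite{Slu16}.

\subsection{Notations and standard facts}
\label{sec:notations}

We let \( \cT(S) \) be the set of non-empty finite sums of elements of \( S \).  Three published
results are used without proof.
\begin{itemize}
\item Every free Borel flow has a cross section \cite{Wag88}.
\item A Borel graph with all degrees at most \( d \) has a proper Borel coloring with \( d+1 \)
  colors \cite[Proposition~4.6]{KST99}.
\item A Borel set with countable sections has Borel projection and is a countable union of graphs
  of Borel functions \cite[18.10]{Kec95}.  In particular, quantifying over the points of a cross
  section in a given orbit preserves Borelness.  We use this without further mention.
\end{itemize}
We also record three routine operations.

\smallskip
\noindent\textbf{Thinning.}  For any \( K \), a cross section \( \cC \) contains a cross section
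with all gaps at least \( K \).  Indeed, join distinct points of \( \cC \) at distance less than
\( K \), and color this graph of bounded degree.  Going through the colors in turn, select each
point that has no neighbor selected earlier.  Every point of \( \cC \) is then within \( K \) of a
selected point.

\smallskip
\noindent\textbf{Subdividing.}  If \( S \) is countable and \( \inf S > 0 \), any
\( \cT(S) \)-regular cross section extends to an \( S \)-regular one: fix a representation of each
element of \( \cT(S) \) as a sum, and cut the gaps accordingly.

\smallskip
\noindent\textbf{Removing smooth sets.}  An invariant Borel set is \textbf{smooth} if it has a Borel
subset \( Z \) meeting each of its orbits exactly once.  On such a set \( Z + s\Z \) is an
\( \{s\} \)-regular cross section, and \( Z + \{k^{3} : k \in \Z\} \) shows that the flow is sparse.
Given Borel subsets \( A_{0}, A_{1}, \ldots \) of a cross section, the orbits in which some
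\( A_{k} \) has a first or a last point form a smooth set: take the least such \( k \), and select
the first point of \( A_{k} \) if there is one and the last point otherwise.

\section{Rounding in the circle}
\label{sec:rounding}

Throughout this section \( \sigma > 0 \) is fixed, \( \TT = \R/\sigma\Z \), and \( \|t\| \) is the
distance from \( t \in \TT \) to \( 0 \).  We also fix, for \( n \in \N \), integers
\( N_{n} \ge 1 \) and finite sets \( D_{n}, W_{n} \subseteq \TT \) containing \( 0 \), such that
\begin{enumerate}[(a)]
\item \( D_{0} = \{0\} \), and every point of \( \TT \) is within \( 2^{-n}\sigma \) of \( D_{n} \);
\item every element of \( D_{n+1} - D_{n+1} \) is a sum of \( N_{n} \) elements of \( W_{n} \),
  repetitions allowed.
\end{enumerate}

\begin{theorem}
  \label{thm:rounding}
  Let \( \cC_{0} \supseteq \cC_{1} \supseteq \cdots \) be cross sections with empty intersection,
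  such that each gap of \( \cC_{n+1} \) consists of at least \( 2N_{n}+2 \) gaps of \( \cC_{n} \),
  and let \( \phi = \phi_{\cC_{0}} \).  For any Borel \( f : \cC_{0} \to \TT \) there are Borel
  \( \theta, w : \cC_{0} \to \TT \) such that
  \[ f + \theta \circ \phi - \theta = w \qquad \text{and} \qquad w(x) \in W_{n} \text{ for all }
    x \in \cC_{n} \setminus \cC_{n+1}. \]
\end{theorem}

\begin{proof}
  An \textbf{\( n \)-block} is an open interval between adjacent points of \( \cC_{n} \).  An
  \( (n+1) \)-block \( J = (x_{0}, x_{m}) \) is cut by its points \( x_{1} < \cdots < x_{m-1} \) of
  \( \cC_{n} \) into the \( n \)-blocks \( I_{i} = (x_{i-1}, x_{i}) \), \( 1 \le i \le m \), called
  its \textbf{children}.  We say that \( I_{i} \) is \textbf{early} if \( i < m - N_{n} \) (see
  Figure~\ref{fig:block}).  For a function \( g : \cC_{0} \to \TT \) and a bounded interval \( I \)
  of an orbit, \( \sum_{I} g \) is the sum of \( g \) over the finite set \( \cC_{0} \cap I \).

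  \begin{figure}[htb]
    \centering
    \begin{tikzpicture}[x=1.4cm]
      \draw[very thin] (0,0) -- (8,0);
      \foreach \i in {0,8} { \draw[very thick] (\i,-0.15) -- (\i,0.15); }
      \foreach \i in {1,...,7} { \filldraw (\i,0) circle (1.2pt); }
      \foreach \i in {0,...,8} { \draw (\i,-0.35) node {\( x_{\i} \)}; }
      \foreach \i in {1,...,4} { \draw (\i,0.32) node {\( 0 \)}; }
      \foreach \i in {5,6,7} { \draw (\i,0.3) node {\( w_{\i} \)}; }
      \draw[decorate, decoration={brace, mirror, raise=0.6cm}] (0,0) -- (4,0)
        node[pos=0.5, anchor=north, yshift=-0.7cm] {early children};
      \draw[decorate, decoration={brace, raise=0.55cm}] (4.8,0) -- (7.2,0)
        node[pos=0.5, anchor=south, yshift=0.65cm] {add up to the label of \( J \)};
    \end{tikzpicture}
    \caption{A block \( J \) with \( m = 8 \) and \( N_{n} = 3 \), and the values of \( w \) at its
      cut points.}
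    \label{fig:block}
  \end{figure}

  \smallskip
  \noindent\textit{Step 1: we may assume that every block has an early ancestor.}
  Since \( \bigcap_{n} \cC_{n} = \varnothing \), any bounded interval lies in a single
  \( n \)-block for all large \( n \).  So any two blocks of one orbit have the same ancestors from
  some level on, and having infinitely many early ancestors is a Borel property of the orbit.  If
  \( I_{i} \) is not early, then its number counted from the right is
  \[ m + 1 - i \le N_{n} + 1 < m - N_{n}, \]
  so \( I_{i} \) is early for the time-reversed flow.  Hence the orbits that lack the property
  acquire it when time is reversed.  We may treat them separately and reverse time on them: if
  \( f + \theta' \circ \phi^{-1} - \theta' = w \), then \( \theta = -\theta' \circ \phi^{-1} \)
  satisfies \( f + \theta \circ \phi - \theta = w \).

  \smallskip
  \noindent\textit{Step 2: passing a label from a block to its children.}
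  Each \( n \)-block will receive a label in \( D_{n} - D_{n} \).  Using (a) and (b), fix Borel maps
  \( \rho_{n} : \TT \to D_{n} \) with \( \|\rho_{n}(t) - t\| \le 2^{-n}\sigma \), and for each
  \( e \in D_{n+1} - D_{n+1} \) fix a list of \( N_{n} \) elements of \( W_{n} \) with sum \( e \).

  Suppose that the \( (n+1) \)-block \( J \) above has label \( e \).  Let
  \( w_{1}, \ldots, w_{m-1} \) consist of zeros followed by the list for \( e \).  Put
  \( r_{0} = r_{m} = 0 \) and
  \begin{equation}
    \label{eq:rule}
    r_{i} = \rho_{n}\Bigl( \sum_{(x_{0}, x_{i}]} f \ - (w_{1} + \cdots + w_{i}) \Bigr),
    \qquad 0 < i < m.
  \end{equation}
  The rule is that the child \( I_{i} \) gets the label \( r_{i} - r_{i-1} \in D_{n} - D_{n} \).

  If \( I_{i} \) is early, then \( w_{1} = \cdots = w_{i} = 0 \), so this label does not depend on
  \( e \).  We may therefore label all early blocks at once.  Any other block is labeled by starting
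  at its nearest early ancestor and applying the rule finitely many times.  This gives a Borel
  labeling \( I \mapsto e(I) \) of all blocks that obeys the rule at every block and each of its
  children.

  Every \( x \in \cC_{0} \) belongs to \( \cC_{n} \setminus \cC_{n+1} \) for exactly one \( n \),
  and is then a cut point \( x_{i} \) of exactly one \( (n+1) \)-block \( J \).  We set
  \( w(x) = w_{i} \in W_{n} \), computed from \( e = e(J) \).

  \smallskip
  \noindent\textit{Step 3: construction of \( \theta \).}
  First, \( \sum_{I} w = e(I) \) for every block \( I \).  For a \( 0 \)-block the sum is empty and
  the label lies in \( D_{0} - D_{0} = \{0\} \).  For an \( (n+1) \)-block \( J \), induction gives
  \[ \sum_{J} w = \sum_{i=1}^{m} (r_{i} - r_{i-1}) + \sum_{i=1}^{m-1} w_{i} = e(J). \]
  Stopping the same computation at \( x_{i} \), \( 0 < i < m \), we get
  \( \sum_{(x_{0}, x_{i}]} w = r_{i} + w_{1} + \cdots + w_{i} \).  So by \eqref{eq:rule}
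  \begin{equation}
    \label{eq:error}
    \Bigl\| \sum_{(x_{0}, x_{i}]} (w - f) \Bigr\| \le 2^{-n}\sigma \qquad \text{for } 0 \le i < m,
  \end{equation}
  the case \( i = 0 \) being trivial.  For \( x \in \cC_{0} \) let \( p_{n}(x) \) be the last point
  of \( \cC_{n} \) strictly before \( x \), and let
  \[ \theta_{n}(x) = \sum_{(p_{n}(x),\, x)} (w - f). \]
  The difference \( \theta_{n+1}(x) - \theta_{n}(x) \) is the sum of \( w - f \) over
  \( (p_{n+1}(x), p_{n}(x)] \), which is an interval of the kind appearing in \eqref{eq:error}.
  Hence \( \theta_{n} \) converges to a Borel function \( \theta \).  For all large \( n \) we have
  \( x \notin \cC_{n} \), so \( p_{n}(\phi(x)) = p_{n}(x) \) and
  \( \theta_{n}(\phi(x)) - \theta_{n}(x) = w(x) - f(x) \).  In the limit,
  \( \theta \circ \phi - \theta = w - f \).
\end{proof}

\section{Regular cross sections from long gaps}
\label{sec:long-gaps}

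To apply Theorem \ref{thm:rounding} we need a period \( \sigma \) and a sequence of cross sections.

\begin{lemma}
  \label{lem:period}
  If \( S \subseteq \R^{>0} \) generates a dense subgroup of \( \R \), then there are a countable
  \( S_{0} \subseteq S \) and \( \sigma \in \cT(S_{0}) \) such that the image of \( \cT(S_{0}) \) in
  \( \R/\sigma\Z \) is a dense subgroup.
\end{lemma}

\begin{proof}
  If \( S \) contains rationally independent \( \alpha \) and \( \beta \), take
  \( S_{0} = \{\alpha, \beta\} \) and \( \sigma = \alpha + \beta \).  Since
  \( \beta \equiv -\alpha \pmod{\sigma} \), the image is the group generated by \( \alpha \), which
  is dense because \( \alpha/\sigma \) is irrational.  Otherwise take \( S_{0} = S \) and any
  \( \sigma \in S \).  Then \( S \subseteq \sigma\mathbb{Q} \) is countable and its elements have
  finite order modulo \( \sigma \), so \( \cT(S) \) has the same image as \( \langle S \rangle \).
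\end{proof}

Let \( \cC \) be a cross section.  A Borel set \( A \subseteq \cC \) \textbf{has room for \( S \)}
if, for every \( s \in S \), every orbit contains a point \( x \in A \) with
\( \gap_{\cC}(x) \ge s \).

\begin{lemma}
  \label{lem:markers}
  Suppose that a cross section \( \cC \) has room for a countable set \( S \), and let
  \( b_{n} \in S \) and integers \( k_{n} \ge 2 \) be given for \( n \in \N \).  Off a smooth set,
  there are cross sections \( \cC \supseteq \cC_{0} \supseteq \cC_{1} \supseteq \cdots \) with empty
  intersection, such that \( \gap_{\cC} \ge b_{n} \) on \( \cC_{n} \) and each gap of
  \( \cC_{n+1} \) consists of at least \( k_{n} \) gaps of \( \cC_{n} \).
\end{lemma}

\begin{proof}
  We construct subsets \( \cC_{n} \) of \( \cC \) that have room for \( S \), gaps always being
  measured in \( \cC \).  This property survives intersecting with \( \{\gap_{\cC} \ge b\} \) for
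  \( b \in S \), so we may begin with \( \cC_{0} = \{\gap_{\cC} \ge b_{0}\} \).

  Given \( \cC_{n} \), color it in a Borel way with finitely many colors so that distinct points
  fewer than \( k_{n} \) steps apart in \( \cC_{n} \) get different colors.  In each orbit some
  color has room for \( S \): if every color \( j \) failed for some \( s_{j} \in S \), then
  \( \cC_{n} \) would fail for \( \max_{j} s_{j} \).  Keep the least such color in each orbit, and
  intersect with \( \{\gap_{\cC} \ge b_{n+1}\} \) to obtain \( \cC_{n+1} \).

  Every \( \cC_{n} \) meets every orbit.  Distinct points of \( \cC_{n} \) in an orbit are at least
  \( 2^{n} \) steps apart in \( \cC_{0} \), so \( \bigcap_{n} \cC_{n} \) has at most one point in
  each orbit.  It remains to remove the smooth set of orbits in which \( \bigcap_{n} \cC_{n} \) or
  one of the \( \cC_{n} \) has a first or a last point.
\end{proof}

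\begin{theorem}
  \label{thm:room}
  Let \( S \subseteq \R^{>0} \) generate a dense subgroup of \( \R \) and satisfy \( \inf S > 0 \).
  If a free Borel flow has a cross section \( \cC \) with room for \( S \), then it has an
  \( S \)-regular cross section.
\end{theorem}

\begin{proof}
  Take \( S_{0} \) and \( \sigma \) from Lemma \ref{lem:period} and put
  \( S_{1} = S_{0} \cup \{\sigma\} \), so that \( \cT(S_{1}) = \cT(S_{0}) \).  By subdividing, it is
  enough to find a \( \cT(S_{1}) \)-regular cross section, and smooth sets may be ignored.  Thinning
  only merges gaps, so after thinning we may assume that \( \cC \) has room for \( S_{1} \).

  The image \( \Gamma \) of \( \cT(S_{1}) \) in \( \TT = \R/\sigma\Z \) is a dense subgroup.  Choose
  finite sets \( D_{n} \subseteq \Gamma \) that contain \( 0 \) and satisfy (a).  Each of the
  finitely many elements of \( D_{n+1} - D_{n+1} \) lies in \( \Gamma \), so is the image of a sum
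  of elements of \( S_{1} \).  Padding with copies of \( \sigma \), we may give all these sums the
  same number \( N_{n} \) of terms.  Let \( F_{n} \subseteq S_{1} \) be the finite set consisting of
  \( \sigma \) and the terms used.  Its image \( W_{n} \subseteq \TT \) contains \( 0 \) and
  satisfies (b).

  Apply Lemma \ref{lem:markers} to \( S_{1} \) with \( b_{n} = \max F_{n} \) and
  \( k_{n} = 2N_{n} + 2 \), and then Theorem \ref{thm:rounding} to
  \( f = \gap_{\cC_{0}} \bmod \sigma \).  Let \( h(x) \in [0,\sigma) \) represent \( \theta(x) \),
  and move each \( x \in \cC_{0} \) to \( x + h(x) \).  The signed distance from the image of
  \( x \) to the image of its successor is
  \[ d(x) = \gap_{\cC_{0}}(x) + h\bigl(\phi_{\cC_{0}}(x)\bigr) - h(x). \]
  If \( x \in \cC_{n} \setminus \cC_{n+1} \), then \( d(x) \) reduces to \( w(x) \in W_{n} \), so
  \( d(x) = s + k\sigma \) for some \( s \in F_{n} \) and \( k \in \Z \).  Moreover,
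  \[ d(x) > \gap_{\cC_{0}}(x) - \sigma \ge \gap_{\cC}(x) - \sigma \ge b_{n} - \sigma
    \ge s - \sigma. \]
  Thus \( k \ge 0 \) and \( d(x) \in \cT(S_{1}) \).  In particular \( d(x) \ge \inf S > 0 \), so the
  points keep their order, and \( \{x + h(x) : x \in \cC_{0}\} \) is a \( \cT(S_{1}) \)-regular
  cross section.
\end{proof}

\section{The criterion}
\label{sec:criterion}

\begin{theorem}
  \label{thm:main}
  Consider a free Borel flow \( \mff \) on \( X \) and a non-empty set \( S \subseteq \R^{>0} \)
  with \( \inf S > 0 \).
  \begin{enumerate}[(I)]
  \item If \( \langle S \rangle = \lambda\Z \) with \( \lambda > 0 \), then \( \mff \) has an
    \( S \)-regular cross section exactly when it has a \( \{\lambda\} \)-regular one.
  \item If \( \langle S \rangle \) is dense and \( \langle S \cap [0,n] \rangle = \lambda_{n}\Z \),
    \( \lambda_{n} \ge 0 \), for every \( n \in \N \), then \( \mff \) has an \( S \)-regular cross
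    section exactly when \( X \) is a disjoint union of invariant Borel sets
    \( X_{0}, X_{1}, \ldots \) and \( X_{\infty} \), possibly empty, such that \( \mff|_{X_{i}} \)
    has a \( \{\lambda_{i}\} \)-regular cross section for each \( i \in \N \) and
    \( \mff|_{X_{\infty}} \) is sparse.
  \item If \( \langle S \cap [0,n] \rangle \) is dense for some \( n \in \N \), then \( \mff \) has
    an \( S \)-regular cross section.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (I) Since \( S \subseteq \cT(\{\lambda\}) \), an \( S \)-regular cross section subdivides into a
  \( \{\lambda\} \)-regular one.  Conversely, \( S/\lambda \) is a set of positive integers with
  greatest common divisor \( 1 \), so \( \cT(S) \) contains all large multiples of \( \lambda \).  A
  \( \{\lambda\} \)-regular cross section can therefore be thinned to a \( \cT(S) \)-regular one and
  then subdivided.

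  (II) Suppose that the decomposition is given.  A cross section witnessing that
  \( \mff|_{X_{\infty}} \) is sparse has room for \( S \), so Theorem \ref{thm:room} applies on
  \( X_{\infty} \).  If \( X_{i} \ne \varnothing \), then \( \lambda_{i} > 0 \), and (I) gives an
  \( (S \cap [0,i]) \)-regular cross section on \( X_{i} \).  As \( \inf S > 0 \), the union over
  all the pieces is an \( S \)-regular cross section.

  Conversely, let \( \cC \) be \( S \)-regular.  For \( i \in \N \) let \( X_{i} \) be the union of
  the orbits on which \( i \) is the least integer upper bound for \( \gap_{\cC} \), and let
  \( X_{\infty} \) be the rest of \( X \).  On a non-empty \( X_{i} \) the gaps lie in
  \( S \cap [0,i] \), so (I) gives a \( \{\lambda_{i}\} \)-regular cross section.  Each of the sets
  \( \{\gap_{\cC} \ge k\} \), \( k \in \N \), meets every orbit of \( X_{\infty} \).  The orbits of
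  \( X_{\infty} \) in which one of these sets has a first or a last point form a smooth set, on
  which the flow is sparse.  On the remaining orbits of \( X_{\infty} \) the gaps of \( \cC \) are
  unbounded in both directions.  Hence \( \mff|_{X_{\infty}} \) is sparse.

  (III) By Wagh's theorem and thinning, \( \mff \) has a cross section with all gaps at least
  \( n \).  It has room for \( S \cap [0,n] \), and Theorem \ref{thm:room} applies to this set.
\end{proof}

\begin{remark}
  For rationally independent \( \alpha \) and \( \beta \), item (III) with
  \( S = \{\alpha, \beta\} \) is the Borel version of Rudolph's theorem, which is thus proved above
  rather than quoted.  Theorem~9.1 of \cite{Slu15} also prescribes the frequency of the gap
  \( \alpha \).  That refinement is not part of Theorem \ref{thm:main}, and we do not reprove it.
\end{remark}

\end{document}
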